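# The sharp bound for the coordinate-wise median in three inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravin and Jia determined the worst-case approximation ratio of the coordinate-wise median, over all dimensions, for the sum of $\ell_q$ distances. We prove their bound, with the exact constant for every $q$, by summing a chain of three inequalities over the agents. The only tools are the triangle inequality and Hölder's inequality in the plane. We also give short proofs of the stated properties of the constant and of its tightness. For each finite $q$, the error term in the lower bound improves from $O(1/d)$ to $O(1/d^2)$.

## 1. Introduction

Fix $q\in[1,\infty]$. Write $\|\cdot\|$ for the $\ell_q$ norm, put $r=1/q$, and define $q'$ by $1/q+1/q'=1$. For agents $p_1,\dots,p_n\in\mathbb R^d$, the social cost of a point $f$ is
$$\mathrm{SC}(f)=\sum_{i=1}^n\|p_i-f\|.$$
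A point $m$ is a *coordinate-wise median* if, for every $j$, at most $n/2$ of the numbers $p_{ij}$ lie strictly above $m_j$ and at most $n/2$ lie strictly below it. The median mechanism returns such a point, using any fixed tie-breaking rule. Its approximation ratio $\alpha(q,d)$ is the least $\alpha$ such that $\mathrm{SC}(m)\le\alpha\,\mathrm{SC}(f)$ for all profiles and all $f$.

### Previous results

Meir [5] proved $\alpha(2,d)\le\sqrt d$. The main theorem of Gravin and Jia [1, Theorem 1] states that $\alpha(q,d)\le \mathrm{UB}(q)$ in every dimension. Here $\mathrm{UB}$ increases from $\mathrm{UB}(1)=1$ to the limit $\mathrm{UB}(\infty)=3$, and $\mathrm{UB}(2)=\sqrt{6\sqrt3-8}$. For $1<q<\infty$ they define the constant by taking the root $a\in(0,1)$ of
$$2(1-r)a+ra^{r-1}-2+r=0 \tag{1}$$
and setting
$$\mathrm{UB}(q)=\Big\|\Big(1,\ \frac{a^r+1-2a}{(1-a)^r}\Big)\Big\|_{q'}. \tag{2}$$
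They also show that the bound is tight up to a factor $1-O(1/d)$. The Euclidean case has since been used in [2, 4].

Their proof searches for the worst profile. It establishes that a minimizer exists, classifies the stationary points of one agent's contribution in each orthant, and evaluates them. It then solves an $n$-variable convex–concave relaxation by exchange arguments, a limit $n\to\infty$, and an analysis of boundary cases. In the arXiv version, the monotonicity of $\mathrm{UB}$ is supported by a numerical plot.

Hastings [3] gave a short proof of the uniform bound $3$, valid for every monotone symmetric norm of the agents' costs. That argument does not give $\mathrm{UB}(q)$ for finite $q$, and for sharper bounds in high dimension he returns to the optimization framework of [1]. A Lean formalization of results of [1] is reported in [6]; I have not examined its proof scripts.

### What is new

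We define the constant in the form in which the proof uses it:
$$\varphi_r(x)=\frac{x^r+1-2x}{(1-x)^r},\qquad \delta(q)=\sup_{0<x<1}\varphi_r(x),\qquad U(q)=\big\|(1,\delta(q))\big\|_{q'}.$$
Since $x\le x^r\le1$, we have $0<\varphi_r(x)\le2(1-x)^{1-r}\le2$. Thus $0<\delta(q)\le2$ and $1\le U(q)\le3$.

**Theorem.** *Let $q\in[1,\infty]$ and $d\ge1$.*

**(a)** *For every profile, every coordinate-wise median $m$ and every $f\in\mathbb R^d$,*
$$\mathrm{SC}(m)\le U(q)\,\mathrm{SC}(f).$$

**(b)** *$U=\mathrm{UB}$. This function is strictly increasing, and*
$$U(1)=1,\qquad U(2)=\sqrt{6\sqrt3-8},\qquad \lim_{q\to\infty}U(q)=U(\infty)=3.$$

**(c)** *$\alpha(q,d)\ge U(q)-4/d$. For each fixed $q<\infty$, also $\alpha(q,d)\ge U(q)-O_q(1/d^2)$.*

Parts (a) and (b) are the main theorem of [1] at full strength, and the contribution is their proof. Part (c) sharpens [1, Theorem 2]. No result from the cited papers is used.

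The normalization, the statistic $x$ below, the bound on its average, and the two-type shape of the extremal profiles all come from [1]. Hastings's proof also combines the triangle inequality, Hölder's inequality and counting, but it routes every agent to the median through $f$.

Our key step is to route each agent through its own corner of the box spanned by $m$ and $f$. This loses nothing on the extremal profiles, and it replaces the stationary-point analysis. An affine bound in $x$, in the manner of the familiar tangent-line trick, then replaces the $n$-variable program.

## 2. The upper bound: proof of (a)

First let $q<\infty$, and write $\delta=\delta(q)$. The definition of $\delta$, together with continuity at the endpoints, says that
$$x^{1/q}\le\delta\,(1-x)^{1/q}+(2x-1)\qquad(0\le x\le1). \tag{3}$$

Translate so that $m=0$. If $f=0$ there is nothing to prove, so scale to $\|f\|=1$. Given an agent $p$, split $f=u+v$, where
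$$u_j=\begin{cases}f_j&\text{if }p_jf_j>0,\\ 0&\text{otherwise.}\end{cases}$$
Put $x=\|u\|^q$, so that $\|v\|^q=1-x$. Then
$$\|p-u\|^q+\|v\|^q\le\|p-f\|^q. \tag{4}$$
Indeed, a coordinate with $p_jf_j>0$ contributes equally to both sides. Any other coordinate contributes $|p_j|^q+|f_j|^q$ to the left and $(|p_j|+|f_j|)^q$ to the right. Hence
$$
\begin{aligned}
\|p\|&\le\|p-u\|+\|u\| &&\text{by the triangle inequality}\\
&\le\|p-u\|+\delta\|v\|+(2x-1) &&\text{by (3)}\\
&\le U(q)\,\|p-f\|+(2x-1) &&\text{by Hölder in }\mathbb R^2\text{ and (4).}
\end{aligned}
$$
Sum this over the agents, writing $x_i$ for the value of $x$ at $p_i$. Because $0$ is a median,
$$\sum_i x_i=\sum_j|f_j|^q\cdot\#\{i:p_{ij}f_j>0\}\le\frac n2 .$$
So $\sum_i(2x_i-1)\le0$, and $\mathrm{SC}(0)\le U(q)\,\mathrm{SC}(f)$.

For $q=\infty$ we have $\varphi_0(x)=2-2x$, so $\delta(\infty)=2$ and $U(\infty)=3$. Keep the profile, $m$ and $f$ fixed, use $U(q)\le3$, and let $q\to\infty$ in the inequality just proved. ∎

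## 3. The constant: proof of (b)

**The endpoints.** Since $\varphi_1\equiv1$, we have $\delta(1)=1$ and $U(1)=\|(1,1)\|_\infty=1$. As $q\to\infty$, we have $\varphi_{1/q}(x)\to2-2x$ for each $x\in(0,1)$. Together with $\delta\le2$, this gives $\delta(q)\to2$. Since $q'\to1$, it follows that $U(q)\to3$.

**Monotonicity.** Fix $0<x<1/2$. As a function of a real variable $r$,
$$\varphi_r(x)=\Big(\frac{x}{1-x}\Big)^r+(1-2x)\Big(\frac1{1-x}\Big)^r$$
is a positive combination of nonconstant exponentials, so it is strictly convex. It equals $1$ both at $r=1$ and at $r=2$. It is therefore strictly decreasing for $r\le1$, and it exceeds $1$ for $r<1$.

Now let $1<q<\infty$ and $r=1/q$. The expression
$$(1-x)^r\big(\varphi_r(x)-1\big)=x^r-(1-x)^r+1-2x$$
changes sign under $x\mapsto1-x$. Thus $\varphi_r>1$ on $(0,1/2)$ and $\varphi_r\le1$ on $[1/2,1)$. Also $\varphi_r(x)\to1$ as $x\to0$. So the supremum $\delta(q)$ exceeds $\delta(1)=1$ and is attained at some $a\in(0,1/2)$. For any $\tilde q\in(q,\infty]$,
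$$\delta(\tilde q)\ge\varphi_{1/\tilde q}(a)>\varphi_{1/q}(a)=\delta(q).$$
Hence $\delta$ is strictly increasing on $[1,\infty]$. As $q$ grows, $q'$ decreases, so the $\ell_{q'}$ norm of a fixed vector does not decrease. Therefore $U$ is strictly increasing too.

**Agreement with UB.** For $1<q<\infty$, the maximizer $a$ satisfies
$$0=(1-a)^{1+r}\varphi_r'(a)=2(1-r)a+ra^{r-1}-2+r,$$
which is (1). The last expression is strictly convex in $a>0$ and vanishes at $a=1$, so it has only one root in $(0,1)$. Comparing with (2) gives $U(q)=\mathrm{UB}(q)$.

**The Euclidean value.** For $q=2$ and $t=\sqrt a$, equation (1) becomes $(t-1)(2t^2+2t-1)=0$. So $t=(\sqrt3-1)/2$ and $1-2a=2t$. Hence
$$U(2)^2=1+\frac{9t^2}{1-t^2}=6\sqrt3-8. \qquad ∎$$

This completes the proof of the main theorem of [1]. The remaining two sections treat that paper's other results.

## 4. Tightness: proof of (c)

The cases $q=1$ and $d=1$ follow from $\alpha\ge1$, so assume $q>1$ and $d\ge2$. Choose an integer $1\le k\le d/2$ and a real $s\ge0$. Consider the profile consisting of

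- the $d$ cyclic shifts of $(1+s,\dots,1+s,0,\dots,0)$, a vector with $k$ nonzero entries, and
- $d-2k$ copies of $f=(1,\dots,1)$.

In each coordinate, $d-k$ entries are zero and $d-k$ are positive, so $0$ is a median. Tie-breaking does not matter. If we take $N$ copies of the profile and add one agent at $0$, then $0$ is the only median, and the cost ratio converges to that of the original profile as $N\to\infty$.

Put $x=k/d$ and $t=s\,x^r/(1-x)^r$. Dividing both costs by $d^{1+r}$ gives
$$\frac{\mathrm{SC}(0)}{\mathrm{SC}(f)}=\frac{(1+s)x^r+1-2x}{\big\|(sx^r,(1-x)^r)\big\|_q}=\frac{t+\varphi_r(x)}{\|(t,1)\|_q}.$$
Take the supremum over $t\ge0$. Since Hölder's inequality is sharp,
$$\alpha(q,d)\ge\big\|(1,\varphi_r(x))\big\|_{q'}\ge U(q)-\big(\delta(q)-\varphi_r(x)\big). \tag{5}$$
This also holds for $x=1/2$ when $d$ is odd, because $\varphi_r(1/2)=1\le\varphi_r(1/d)$.

For $q=\infty$, take $x=1/d$ to get $\alpha(\infty,d)\ge3-2/d$.

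For $q<\infty$, let $a\in(0,1/2)$ be the maximizer from Section 3, and take $x=\min\{\lceil ad\rceil/d,\ 1/2\}$. Then $0\le x-a\le1/d$, and
$$\varphi_r(x)\ge\frac{a^r+1-2x}{(1-a)^r}=\delta(q)-\frac{2(x-a)}{(1-a)^r}\ge\delta(q)-\frac4d .$$
Moreover, $\varphi_r$ is smooth near $a$ and $\varphi_r'(a)=0$, so $\delta(q)-\varphi_r(x)=O_q(1/d^2)$. Substituting these two estimates into (5) proves (c). ∎

*Remark.* The arXiv version of [1] states the lower bound $3-1/d$ for $q=\infty$. In the profile used there, $d$ of the $2d-1$ entries in each coordinate are positive, so the origin is not a median. The bound $3-2/d$ corrects this slip, which does not affect the limit.

## 5. The median with a prediction

Suppose that, for each $j$, at most $\theta n$ agents satisfy $(p_{ij}-m_j)(f_j-m_j)>0$, where $0<\theta<1$. Suppose also that $q<\infty$ and that $\beta,\gamma\ge0$ satisfy
$$x^{1/q}\le\gamma(1-x)^{1/q}+\beta(x-\theta)\qquad(0\le x\le1). \tag{6}$$
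The proof in Section 2, with (6) in place of (3), gives
$$\mathrm{SC}(m)\le\|(1,\gamma)\|_{q'}\,\mathrm{SC}(f).$$

The mechanism $\mathrm{CMP}(c)$ of Agrawal et al. [7], with $0\le c<1$, adds $cn$ copies of a predicted point before taking the median. We may always take $\theta=(1+c)/2$, which bounds its *robustness*. If the prediction equals $f$, the added points lie strictly on $f$'s side of $m$ in every coordinate with $f_j\ne m_j$. We may then take $\theta=(1-c)/2$, which bounds its *consistency*.

For $q=2$, two choices in (6) recover [1, Theorems 3 and 4].

**Any $\theta$.** Take $\beta=1/(1-\theta)$ and write $x=t^2$. Then (6) is equivalent to
$$\gamma^2\ge\frac{(1-t)(t+\theta)^2}{(1+t)(1-\theta)^2}\qquad(0\le t<1).$$
The right side has logarithmic derivative $2/(t+\theta)-2/(1-t^2)$. It is therefore largest at $t=(w-1)/2$, where $w=\sqrt{5-4\theta}$. Taking $\gamma^2$ to be this maximum gives
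$$1+\gamma^2=\frac{2w^3-5w^2+7}{4(1-\theta)^2}.$$
So the consistency and the robustness are at most, respectively,
$$\frac{\sqrt{2(3+2c)^{3/2}-10c-8}}{1+c}\qquad\text{and}\qquad\frac{\sqrt{2(3-2c)^{3/2}+10c-8}}{1-c}.$$

**The case $\theta\le1/4$.** Write $\theta=\sin^2b$ with $0<b\le\pi/6$, and $x=\sin^2z$ with $0\le z\le\pi/2$. Take $\gamma=\tan b$ and $\beta=1/(\cos b\,\sin2b)$. Since $x-\theta=\sin(z-b)\sin(z+b)$, inequality (6) becomes
$$\sin(z-b)\,\big(\sin(z+b)-\sin2b\big)\ge0 .$$
For $z\le b$ both factors are nonpositive. For $z\ge b$ both are nonnegative, because $2b\le z+b\le\pi-2b$. Hence for $c\ge1/2$ the consistency is at most $1/\cos b=\sqrt{2/(1+c)}$.
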